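\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Idet}{I^{\det}_{n,m,r}}
\newcommand{\Ipf}{I^{\mathrm{pfaff}}_{2n,2r}}
\newcommand{\Isym}{I^{\mathrm{sym}}_{n,r}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ini}{in}

\title{Ideals, Pivots, and Full-Size Minors:\\ Determinantal Ideals Are as Hard as Their Generators}
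\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nonzero polynomial, of any degree, in the ideal of $r\times r$ minors of a generic $n\times m$ matrix over a field of characteristic zero. Andrews and Forbes showed that a depth-three $f$-oracle circuit of size $O(n^2m^2)$ approximates a determinant of order $\Theta(r^{1/3})$. Dey and Guo made the computation exact when $f$ has polynomial degree. We improve the order of the determinant in both theorems.
\begin{itemize}
\item In depth four and size $O(r^4nm)$, we approximate the full $r\times r$ determinant. Since this polynomial belongs to the ideal, the generators have the least border formula complexity in the ideal, up to a factor of $\poly(r)$.
\item In depth three and size $O(n^2m^2)$, we approximate a determinant of order $\Theta(r^{1/2})$.
\end{itemize}
Both circuits can be made exact at the same depth, with size $\poly(n,m,\deg f)$. Both results extend to Pfaffian ideals and to ideals of minors of a symmetric matrix.

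Our circuits call the oracle several times, whereas that of Andrews and Forbes calls it once. We prove that a depth-three circuit with one call cannot in general go beyond order $O(r^{2/3})$.
\end{abstract}

\tableofcontents

\section{Introduction}

How cheap can a nonzero member of a polynomial ideal be? The generators give an upper bound. A matching lower bound has to rule out every way of multiplying the generators by other polynomials and adding the results so that their hard parts cancel. Such lower bounds are what one needs to analyze a hitting set generator, and they are one route to lower bounds for algebraic proofs.

Grochow \cite[Conjecture 6.3]{Gro20} proposed the ideal $\Idet$, generated by the $r\times r$ minors of a generic $n\times m$ matrix, as a test case. For $n=m=2r$, he conjectured that oracle access to any nonzero element suffices to compute a determinant of order $r^{\Theta(1)}$ with a small circuit. The question is meaningful for weak circuits, such as those of constant depth. Andrews and Forbes answered it for approximate computation.

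\begin{theorem*}[{\cite[Theorem 1.1]{AF22}}]
Let $\ch\F=0$. For each nonzero $f\in\Idet$, a depth-three $f$-oracle circuit of size $O(n^2m^2)$ approximately computes the $s\times s$ determinant, where $s=\Theta(r^{1/3})$.
\end{theorem*}

This places the complexity of the ideal between the complexities of $\det_{\Theta(r^{1/3})}$ and $\det_r$. In a model where the determinant is hard, the ratio of these two quantities can be superpolynomial. We close this gap.

\begin{theorem*}
In characteristic zero, every nonzero polynomial in $\Idet$ is as hard to approximate as $\det_r$ itself, up to a factor of $\poly(r)$ in size and one layer of product gates.
\end{theorem*}

We review the earlier work first and then state our results.

\subsection{Earlier Work on the Complexity of Ideals}

For a principal ideal the question is about factoring. Kaltofen \cite{Kal87} bounded the circuit complexity of the factors of a polynomial of low degree, and B\"urgisser \cite{Bur04} removed the dependence on the degree of that polynomial by passing to border complexity. Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf \cite{BKR25} proved that formulas and constant-depth circuits of polynomial degree are closed under factoring in characteristic zero.

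The proof of Andrews and Forbes \cite{AF22} has two steps. The first uses the straightening law to degenerate $f$ to a product of leading principal minors. The second substitutes the adjacency matrix of an algebraic branching program, which makes all the small minors equal to $1$. The exponent $1/3$ comes from the second step: the branching program of Mahajan and Vinay \cite{MV97} for $\det_s$ has $\Theta(s^3)$ vertices.

Dey and Guo \cite{DG25} made the first step exact using the isolation lemma. Their depth-three circuit has size $\poly(n,m,\deg f)$. They retain the second step, so they too obtain $s=\Theta(r^{1/3})$. Both papers prove the same bound for Pfaffians.

One can also apply the factoring theorem of \cite{BKR25} to the product of minors. This reaches $\det_r$, with an unspecified constant increase in depth and a size bound polynomial in $\deg f$. We are not aware of an earlier result that improves on $r^{1/3}$ either in depth three or with size independent of $\deg f$.

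\subsection{Our Results}

In this subsection $\F$ has characteristic zero. The formal statements also treat positive characteristic.

\subsubsection{The Full Determinant in Depth Four}

\begin{theorem}[Informal version of Theorem~\ref{thm:four}]\label{thm:intro-four}
For each nonzero $f\in\Idet$, a depth-four $f$-oracle circuit of size $O(r^4nm)$ approximately computes the $r\times r$ determinant. A depth-four $f$-oracle circuit of size $\poly(n,m,\deg f)$ computes it exactly.
\end{theorem}

Since $\det_r\in\Idet$, this determines the border formula complexity of the ideal up to a factor of $\poly(r)$ (Corollary~\ref{cor:closure}).

The proof regards a product of leading principal minors as a product of powers of the pivots of Gaussian elimination. The difficulty is that different pivots may carry different exponents. By sliding a matrix down the diagonal, we put each of its pivots in the last position in turn, so that they all receive the same exponent. This expresses a power of the determinant as a quotient of two products of oracle calls.

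\subsubsection{A Larger Determinant in Depth Three}

A depth-three reduction has no product gates of its own, so it preserves product-depth. With the depth and size of the theorem of Andrews and Forbes, we raise the exponent from $1/3$ to $1/2$.

\begin{theorem}[Informal version of Theorem~\ref{thm:three}]\label{thm:intro-three}
For each nonzero $f\in\Idet$, a depth-three $f$-oracle circuit of size $O(r^2nm)\le O(n^2m^2)$ approximately computes the $s\times s$ determinant, where $s=\lfloor\sqrt{r/8}\rfloor$. A depth-three $f$-oracle circuit of size $\poly(n,m,\deg f)$ computes it exactly.
\end{theorem}

Now the exponents must be corrected inside the oracle call. We factor $\det(I+Y)$ into determinants of Schur complements, with block sizes adapted to the exponents of the pivots. We then place $s$ rescaled copies of each Schur complement in one matrix of order $O(s^2)$. After taking logarithms, the exponents enter only through weighted power sums of the scaling parameters. Hensel's lemma and interpolation let us prescribe these power sums.

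\subsubsection{Pfaffian and Symmetric Ideals}

Let $\Ipf$ be generated by the Pfaffians of the principal $2r\times2r$ submatrices of a generic $2n\times 2n$ alternating matrix. Let $\Isym$ be generated by the $r\times r$ minors of a generic symmetric $n\times n$ matrix.

\begin{theorem}[Informal version of Theorem~\ref{thm:pf}]
Theorems~\ref{thm:intro-four} and~\ref{thm:intro-three} hold for $\Ipf$, with the Pfaffians of order $2r$ and $\Theta(\sqrt r)$ as the respective targets. They hold for $\Isym$ with the symmetric determinants of order $r$ and $\Theta(\sqrt r)$.
\end{theorem}

\subsubsection{The Limits of One Oracle Gate}

The circuit of Andrews and Forbes has a single oracle gate, while the approximating circuit of Theorem~\ref{thm:intro-three} has $O(r)$. The strongest improvement one could ask for would have depth three, one oracle gate, and $s=\Theta(r)$. That statement is false.

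\begin{theorem}[Informal version of Theorem~\ref{thm:lb}]
Let $f$ be the square of an $r\times r$ minor. If a depth-three circuit with one $f$-oracle gate between two layers of addition gates approximately computes $\det_s$, then $s=O(r^{2/3})$.
\end{theorem}

We do not determine the best exponent in depth three. With one oracle gate it lies between $1/3$ and $2/3$. With polynomially many it is at least $1/2$, and we leave open whether it can be $1$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and we always assume $1\le r\le\min(n,m)$. The leading $k\times k$ submatrix of $Z$ is $Z_{[k]}$, and $A\oplus B$ is the block-diagonal matrix with blocks $A$ and $B$. The coefficient of $u^j$ in $g$ is $[u^j]g$. The variables of a target polynomial are denoted by $Y$, and $\mm$ is the ideal they generate.

\subsection{Oracle Circuits and Border Complexity}

Gates have unbounded fan-in, wires carry scalars, and size is the number of wires. An $f$-oracle gate applies $f$ to its inputs. A $\Sigma f\Sigma$ circuit has depth three and computes a linear combination of $1$ and values of $f$ at tuples of affine forms. A $\Sigma\Pi f\Sigma$ circuit has depth four and computes a linear combination of products of such values.

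A circuit over $\F((\eps))$ \emph{border computes}, or approximately computes, $g\in\F[Y]$ if its output lies in $g+\eps\F[[\eps]][Y]$. We write such an output as $g+O(\eps)$. If an $f$-oracle circuit border computes $g$ and $h(X,\delta)=f(X)+O(\delta)$, then for a suitable $N$ it still does so with $h(X,\eps^N)$-oracle gates \cite[Lemma 2.3]{AF22}.

The following standard lemma extracts low-order coefficients from a polynomial of arbitrary degree (compare \cite[Lemma 2.4]{BKR25}).

\begin{lemma}\label{lem:interp}
Let $\xi_0,\dots,\xi_D\in\F$ be distinct. There are $\gamma_{j,i}\in\F$ such that, for $0\le j\le D$ and every $l\in\N$,
\[
\sum_{i=0}^D\eps^{-j}\gamma_{j,i}\,(\eps\xi_i)^l=
\begin{cases}1&\text{if }l=j,\\ O(\eps)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Take $(\gamma_{j,i})$ to be the inverse of the Vandermonde matrix $(\xi_i^l)_{0\le i,l\le D}$. This settles $l\le D$. For $l>D$, the sum is divisible by $\eps^{l-j}$.
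\end{proof}

\subsection{Pivots}

Put $\Delta_k(Z)=\det Z_{[k]}$ and $\Delta_0=1$. The $k$th \emph{pivot} of $Z$ is $\rho_k(Z)=\Delta_k(Z)/\Delta_{k-1}(Z)$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge1)$ with $r$ parts and an $r\times r$ matrix $Z$, define
\[
P_\lambda(Z)=\prod_{k=1}^r\rho_k(Z)^{\lambda_k}
=\prod_{k=1}^r\Delta_k(Z)^{\lambda_k-\lambda_{k+1}},\qquad\lambda_{r+1}=0.
\]
This is a polynomial of degree $|\lambda|=\sum_k\lambda_k$. In the notation of \cite{AF22}, it is the bideterminant $(K_\sigma|K_\sigma)$, where $\sigma$ is the transpose of $\lambda$. For $J\subseteq[r]$, let $\lambda|J$ be the subsequence of $\lambda$ indexed by $J$.

\begin{lemma}\label{lem:split}
Let $[r]=J_0\sqcup J_1\sqcup\dots\sqcup J_b$, where the parts need not be intervals. Suppose that $Z_{t,t'}=0$ whenever $t$ and $t'$ lie in different parts, and that $Z_{J_0,J_0}$ is the identity. Then $P_\lambda(Z)=\prod_{i=1}^bP_{\lambda|J_i}(Z_{J_i,J_i})$.
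\end{lemma}

\begin{proof}
We may take the blocks with $i\ge1$ to be generic. The minor $\Delta_k(Z)$ is the product over $i$ of the principal minors on $J_i\cap[k]$. Hence $\rho_k(Z)$ is the pivot at position $k$ of the block that contains $k$.
\end{proof}

\subsection{Truncated Power Series}\label{sec:series}

If the integer $t$ is nonzero in $\F$, every power series in $1+\mm$ has a unique $t$th root in $1+\mm$.

Suppose that $s!\ne0$ in $\F$, and work modulo $\mm^{s+1}$, with coefficients in any commutative $\F$-algebra. The series for $\log$ and $\exp$, cut off at order $s$, are then inverse isomorphisms between the groups $1+\mm$ and $\mm$. For $g\in1+\mm$ and $\theta\in\F$, we put $g^\theta=\exp(\theta\log g)$. A square matrix $G$ with entries in $\mm$ satisfies
\begin{equation}\label{eq:logdet}
\log\det(I+G)=\sum_{l=1}^s\frac{(-1)^{l-1}}{l}\tr(G^l).
\end{equation}
These facts are identities over $\mathbb{Z}[1/s!]$, so they apply in characteristic greater than $s$ as well as in characteristic zero.

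\section{Hardness of Ideals of Minors}\label{sec:det}

We first show that an oracle for $f\in\Idet$ can stand in for an oracle for some $P_\lambda$. We then give two ways of computing a determinant from $P_\lambda$, each valid for every $\lambda$.

\subsection{Computing a Product of Pivots}

The degeneration of $f$ to a product of leading minors is due to Andrews and Forbes \cite[Proposition 3.5]{AF22}. The idea of keeping the degree in the degeneration parameter polynomial, in order to compute exactly, is due to Dey and Guo \cite{DG25}. We give a short proof of the version we need. It is a form of the classical highest weight argument (see \cite{CEP80}).

\begin{proposition}\label{prop:degen}
Let $\F$ be infinite, let $f\in\Idet$ be nonzero of degree $d$, and let $Z$ be a generic $r\times r$ matrix. There are a partition $\lambda$ with $r$ parts and $|\lambda|\le d$, a nonzero $\kappa\in\F$, an integer $0\le N\le4d^2$, and an $n\times m$ matrix $M(Z,\delta)$ of affine forms in $Z$ over $\F[\delta^{-1}]$, such that
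\[
\kappa^{-1}\delta^Nf(M(Z,\delta))
\]
is a polynomial in $\delta$ of degree at most $N$ with constant term $P_\lambda(Z)$.
\end{proposition}

\begin{proof}
By transposing, assume $n\le m$. Let $W$ be the span of the polynomials $f(AXB)$, over all invertible $A$ and $B$. Every element of $W$ has degree at most $d$ and vanishes on matrices of rank less than $r$. Grade $\F[X]$ by row and column degrees, so that multidegrees lie in $\N^n\oplus\N^m$. As $W$ is stable under scaling rows and columns and $\F$ is infinite, $W$ contains the multihomogeneous components of its elements.

Among the multidegrees that occur in $W$, choose $\nu=(\alpha,\beta)$ of largest Euclidean norm. Since $W$ is stable under permuting rows and columns, we may take $\alpha$ and $\beta$ to be nonincreasing. Fix $A$ and $B$ such that the component $h$ of $f(AXB)$ in multidegree $\nu$ is nonzero.

Let $i<j$, and substitute into $h$ the matrix obtained from $X$ by adding $z$ times row $i$ to row $j$. Write the result as $\sum_kz^kh_k$. By interpolation, each $h_k$ lies in $W$. If it is nonzero, its multidegree is $(\alpha+k(e_i-e_j),\beta)$, whose squared norm is
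\[
\|\nu\|^2+2k(\alpha_i-\alpha_j)+2k^2.
\]
By the choice of $\nu$, we get $h_k=0$ for $k\ge1$. The same argument applies to columns. Thus $h(LXU)=h(X)$ for all lower unitriangular $L$ and upper unitriangular $U$, over any extension of $\F$.

Over $\F(X)$, Gaussian elimination gives $X=L\,[\diag(\rho_1,\dots,\rho_n)\mid0]\,U$. The only monomial in the diagonal entries with row degrees $\alpha$ is $\prod_kx_{k,k}^{\alpha_k}$. Therefore
\[
h=\kappa\prod_{k=1}^n\rho_k^{\alpha_k}=\kappa\prod_{k=1}^n\Delta_k^{\alpha_k-\alpha_{k+1}}
\]
for some $\kappa\ne0$, where $\alpha_{n+1}=0$. Since $h$ vanishes at $I_{r-1}\oplus0$, we have $\alpha_r\ge1$. Put $\lambda=(\alpha_1,\dots,\alpha_r)$ and $N=\|\nu\|^2\le2d^2$.

Every multidegree $\mu\ne\nu$ occurring in $W$ satisfies
\[
0\le\langle\mu,\nu\rangle=\tfrac12\bigl(\|\mu\|^2+\|\nu\|^2-\|\mu-\nu\|^2\bigr)<N.
\]
Let $D_1=\diag(\delta^{-\alpha_i})$ and $D_2=\diag(\delta^{-\beta_j})$. In $\delta^Nf(AD_1XD_2B)$, the component of multidegree $\mu$ is multiplied by $\delta^{N-\langle\mu,\nu\rangle}$. So this is a polynomial in $\delta$ of degree at most $N$ with constant term $h$. Finally, substitute $X=[Z\oplus I_{n-r}\mid0]$, which sends $h$ to $\kappa P_\lambda(Z)$.
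\end{proof}

Say that a $\Sigma P_\lambda\Sigma$ or $\Sigma\Pi P_\lambda\Sigma$ circuit has \emph{precision} $E\ge1$ if the coefficients of its affine forms lie in the $\F$-span of $1,\eps,\dots,\eps^E$, those of its top gate lie in the $\F$-span of $1,\eps^{-1},\dots,\eps^{-E}$, and it has no other scalars.

\begin{lemma}\label{lem:replace}
In the setting of Proposition~\ref{prop:degen}, suppose that a circuit of precision $E$ with $T$ $P_\lambda$-oracle gates border computes a polynomial $g$ in $v\ge1$ variables. Let $w\ge1$ bound the fan-in of its product gates.
\begin{enumerate}
\item An $f$-oracle circuit of the same shape, over $\F[\eps,\eps^{-1}]$, border computes $g$. It has $T$ oracle gates, $O(Tnmv)$ wires below them, and the same wires above them as the given circuit.
\item An $f$-oracle circuit of the same shape over $\F$, larger by a factor of $O(wEd^2)$, computes $g$ exactly.
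\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\eps^{E+1}$ and replace each oracle call $P_\lambda(Z)$ by $\kappa^{-1}\delta^Nf(M(Z,\delta))$. The inputs of the new gate are again affine forms in $Y$. The new value lies in $\F[\eps][Y]$ and is congruent to the old one modulo $\eps^{E+1}$. The same is then true of products of these values. Hence the output changes by an element of $\eps\F[\eps][Y]$, which proves (1).

Each new value has degree at most $N(E+1)+dE$ in $\eps$. The output is therefore a polynomial in $\eps$ of degree $O(wEd^2)$ with constant term $g$. By interpolation, $g$ is a linear combination of the outputs at $O(wEd^2)$ nonzero values of $\eps$ in $\F$. Merging the top gates of these specialized circuits proves (2).
\end{proof}

For border computation, the assumption that $\F$ is infinite costs nothing. If $\F$ is finite and $g\in\F[Y]$, apply (1) over $\F(\tau)$. The output is $g+\eps g'$ with $g'\in\F(\tau)[\eps][Y]$. Substituting a large enough power of $\tau$ for $\eps$ gives a circuit over $\F(\tau)$ with output $g+O(\tau)$. \emph{In the proofs of Sections~\ref{sec:det} and~\ref{sec:pf}, we therefore take $\F$ to be infinite.}

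\subsection{Recovering the Full Determinant}

Like Chistov's algorithm \cite{Chi85}, we treat the determinant as the telescoping product of its pivots. The next identity isolates the pivots using $P_\lambda$ alone.

\begin{lemma}\label{lem:telescope}
Let $\lambda$ have $r$ parts, let $Z$ be a generic $r\times r$ matrix, and put
\[
U(Z)=\prod_{k=1}^rP_\lambda\bigl(I_{r-k}\oplus Z_{[k]}\bigr),\qquad
V(Z)=\prod_{k=1}^rP_\lambda\bigl(I_{r-k}\oplus Z_{[k-1]}\oplus I_1\bigr).
\]
Then $U(Z)/V(Z)=\det(Z)^{\lambda_r}$.
\end{lemma}

\begin{proof}
The matrices in the $k$th factors of $U$ and $V$ have the same first $r-1$ pivots. Their last pivots are $\rho_k(Z)$ and $1$, respectively. The quotient of these factors is thus $\rho_k(Z)^{\lambda_r}$, and $\prod_k\rho_k(Z)=\det Z$.
\end{proof}

It remains to remove the division and the exponent. We expand in a power series, as in Strassen's elimination of divisions \cite{Str73}.

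\begin{theorem}\label{thm:four}
Let $\F$ be any field and let $f\in\Idet$ be nonzero of degree $d$. There is an integer $1\le q\le d/r$, equal to $1$ if $\ch\F=0$ and to a power of $p$ if $\ch\F=p>0$, for which the following hold.
\begin{enumerate}
\item A $\Sigma\Pi f\Sigma$ circuit with $O(qr^2)$ oracle gates and size $O(q^4r^4nm)$ border computes $\det_r(Y)^q$.
\item If $\F$ is infinite, a $\Sigma\Pi f\Sigma$ circuit of size $\poly(n,m,d)$ computes $\det_r(Y)^q$ exactly.
\end{enumerate}
In particular, $q=1$ whenever $\ch\F>d/r$.
\end{theorem}

\begin{proof}
Take $\lambda$ from Proposition~\ref{prop:degen}. Write $\lambda_r=qt$, where $t$ is nonzero in $\F$ and $q$ is $1$ or a power of the characteristic. Then $D:=qr\le r\lambda_r\le d$.

The polynomials $U(I+Y)$ and $V(I+Y)$ have constant term $1$. By Lemma~\ref{lem:telescope} and the uniqueness of $t$th roots,
\[
\det(I+Y)^q=U(I+Y)^{1/t}\,V(I+Y)^{-1/t}.
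\]
Let $\varphi_\pm(x)\in\F[x]$ be the expansion of $x^{\pm1/t}$ in powers of $x-1$, cut off after order $D$. Then
\[
\Phi(Y):=\varphi_+\bigl(U(I+Y)\bigr)\,\varphi_-\bigl(V(I+Y)\bigr)\equiv\det(I+Y)^q\pmod{\mm^{D+1}}.
\]
The component of degree $D$ on the right is $\det(Y)^q$. Lemma~\ref{lem:interp} gives
\[
\sum_{i=0}^D\eps^{-D}\gamma_{D,i}\,\Phi(\eps\xi_iY)=\det(Y)^q+O(\eps).
\]

Expand $\Phi$ as a linear combination of the products $U^aV^b$ with $0\le a,b\le D$. The left side becomes a $\Sigma\Pi P_\lambda\Sigma$ circuit of precision $D$. It has $2r(D+1)$ oracle gates and at most $(D+1)^3$ product gates, each of fan-in at most $2rD$. Lemma~\ref{lem:replace}(1) yields an $f$-oracle circuit of size $O(r^3Dnm+rD^4)$. This is $O(q^4r^4nm)$, as $r\le nm$. Part (2) follows from Lemma~\ref{lem:replace}(2), because $q,r,D\le d$.
\end{proof}

\begin{corollary}\label{cor:closure}
Let $\ch\F=0$ and let $f\in\Idet$ be nonzero.
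\begin{enumerate}
\item If a formula of size $S$ border computes $f$, then a formula of size $O(r^7S)$ border computes $\det_r$.
\item If a circuit of size $S$ and product-depth $\Gamma$ border computes $f$, then a circuit of size $O(r^7S)$ and product-depth $\Gamma+1$ border computes $\det_r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Unfold the circuit of Theorem~\ref{thm:four}(1) into a tree. It makes $O(r^5)$ oracle calls, which may be approximate. Replace each call by the given computation of $f$. Each variable that this computation reads becomes an affine form with $O(r^2)$ terms.
\end{proof}

\subsection{Projecting to a Determinant Without Product Gates}\label{sec:three}

Let $Y$ be a generic $s\times s$ matrix and fix \emph{breakpoints} $0=k_0<k_1<\dots<k_b=s$. For $i\in[b]$, split $Y_{[k_i]}$ into blocks after row and column $k_{i-1}$, and define $G_i$ by
\[
Y_{[k_i]}=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},\qquad
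G_i=Y_{22}-Y_{21}(I+Y_{11})^{-1}Y_{12}.
\]
The entries of $G_i$ are power series in $\mm$. Let $\Pi_i=I_{k_i}\oplus0$, an $s\times s$ matrix. The Schur complement formula gives, for any scalar $c$,
\begin{equation}\label{eq:schur}
\det\Bigl(I+Y\bigl(\Pi_{i-1}+c(\Pi_i-\Pi_{i-1})\bigr)\Bigr)
=\det\begin{pmatrix}I+Y_{11}&cY_{12}\\Y_{21}&I+cY_{22}\end{pmatrix}
=\det(I+Y\Pi_{i-1})\det(I+cG_i).
\end{equation}
Taking $c=1$ and inducting, we obtain
\begin{equation}\label{eq:factor}
\det(I+Y\Pi_i)=\prod_{h=1}^i\det(I+G_h),\qquad\text{and so}\qquad\det(I+Y)=\prod_{i=1}^b\det(I+G_i).
\end{equation}

We now show that one call to $P_\lambda$ can produce $s$ independently scaled copies of each factor. The breakpoints have to depend on $\lambda$. A constant $\lambda$ will give a single block of size $s$, and a strictly decreasing $\lambda$ will give $s$ blocks of size one.

\begin{lemma}\label{lem:normal}
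Let $\lambda$ have $r\ge8s^2$ parts. There are breakpoints $k_0,\dots,k_b$, integers $e_i\ge0$ and $1\le a_{i,j}\le\lambda_1$ for $i\in[b]$ and $j\in[s]$, and an $r\times r$ matrix $Z(Y,c)$, such that
\begin{equation}\label{eq:normal}
P_\lambda(Z(Y,c))=\prod_{i=1}^b\Bigl(\det(I+G_i)^{e_i}\prod_{j=1}^s\det(I+c_{i,j}G_i)^{a_{i,j}}\Bigr).
\end{equation}
Here $c=(c_{i,j})$ are new variables, and each entry of $Z$ has degree at most one in $Y$ and degree at most one in $c$.
\end{lemma}

\begin{proof}
A \emph{run} is a maximal interval of $[r]$ on which $\lambda$ is constant.

Suppose first that there are $s$ disjoint sets of size $s$, each contained in a run. Place the block $I+c_{1,j}Y$ on the $j$th set, and let $Z$ agree with the identity matrix elsewhere. By Lemma~\ref{lem:split}, equation \eqref{eq:normal} holds with $b=1$, $G_1=Y$, $e_1=0$, and $a_{1,j}$ equal to the value of $\lambda$ on the $j$th set. From now on, suppose that no such sets exist.

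\medskip\noindent\emph{Choosing the breakpoints.}
A run of length $\ell\ge s$ contains $\lfloor\ell/s\rfloor\ge\ell/(2s)$ disjoint sets of size $s$. Such runs therefore have total length less than $2s^2$. Hence the runs of length less than $s$ have total length more than $6s^2$.

List these short runs in nondecreasing order of length. Cut the list into $B$ consecutive groups of $2s$ runs, with fewer than $2s$ runs left over. Let $\ell_i$ be the least length in group $i$. For $i<B$, group $i$ has total length at most $2s\ell_{i+1}$. The last group and the leftover runs together have length less than $4s^2$. Thus
\[
6s^2<2s(\ell_1+\dots+\ell_B)+4s^2,
\]
so $\ell_1+\dots+\ell_B>s$. Put $k_i=\min(s,\ell_1+\dots+\ell_i)$, and let $b\le s$ be the first index with $k_b=s$. Since the $\ell_i$ are nondecreasing,
\begin{equation}\label{eq:room}
k_h-k_{h-1}\le\ell_i\qquad\text{for }1\le h\le i\le b.
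\end{equation}

\medskip\noindent\emph{Building one block.}
Fix $i\in[b]$. Choose $i-1+s\le2s$ runs from group $i$, and let $J_i$ be their union. Number these runs by their position in $[r]$. The values of $\lambda$ on them are then $\mu_1>\dots>\mu_{i-1+s}>0$. Put $\mu_{i+s}=0$, and let $n_h$ be the total length of the first $h$ chosen runs. By definition,
\begin{equation}\label{eq:runs}
P_{\lambda|J_i}=\prod_{h=1}^{i-1+s}\Delta_{n_h}^{\mu_h-\mu_{h+1}}.
\end{equation}

Define diagonal $s\times s$ matrices
\[
W_h=\Pi_h\quad(0\le h<i),\qquad
W_{i-1+j}=\Pi_{i-1}+c_{i,j}(\Pi_i-\Pi_{i-1})\quad(j\in[s]).
\]
By \eqref{eq:room}, the difference $W_h-W_{h-1}$ has at most $\ell_i$ nonzero entries, while the $h$th run has at least $\ell_i$ positions. Assign these entries to distinct positions of that run. For a position $t$, let $w_t$ be the entry assigned to it, and let $\pi(t)\in[s]$ be the place of that entry on the diagonal. At unused positions, put $w_t=0$ and $\pi(t)=1$. With $c_{i,0}=0$, we have
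\begin{equation}\label{eq:weights}
w_t\in\{0,1\}\cup\{c_{i,j}-c_{i,j-1}:j\in[s]\}.
\end{equation}

Define the block of $Z$ on $J_i$ to be
\[
I+\bigl(y_{\pi(t),\pi(t')}\,w_{t'}\bigr)_{t,t'\in J_i}.
\]
Its leading submatrix of order $n_h$ is $I+SYS^\top\Omega$. Here $t$ ranges over the first $h$ runs, row $t$ of $S$ is the $\pi(t)$th unit vector, and $\Omega=\diag(w_t)$. By construction, $S^\top\Omega S=W_h$. The identity $\det(I+AA')=\det(I+A'A)$ now shows that the leading minor of order $n_h$ is $\det(I+YW_h)$.

Substitute this into \eqref{eq:runs} and apply \eqref{eq:schur} and \eqref{eq:factor}. The value of $P_{\lambda|J_i}$ on the block is
\[
\prod_{j=1}^s\det(I+c_{i,j}G_i)^{a_{i,j}},\qquad a_{i,j}=\mu_{i-1+j}-\mu_{i+j}\in[\lambda_1],
\]
multiplied by nonnegative integer powers of $\det(I+G_1),\dots,\det(I+G_{i-1})$.

\medskip\noindent\emph{Assembling the blocks.}
The sets $J_1,\dots,J_b$ are disjoint. Let $Z$ agree with the identity matrix outside their blocks. Lemma~\ref{lem:split} gives \eqref{eq:normal}.
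\end{proof}

We would like to choose $c$ so that \eqref{eq:normal} agrees with $\det(I+Y)$ up to degree $s$. The resulting equations need not have a solution in $\F$. We instead solve them in power series along a line, and let the top gate extrapolate. The exponent $\theta$ below is included for use with Pfaffians.

\begin{proposition}\label{prop:three}
Let $\lambda$ have $r\ge8s^2$ parts, and let $\F$ be infinite with $\ch\F=0$ or $\ch\F>|\lambda|$. Let $\theta\in\F$ and $D\le s$. Then the homogeneous component of degree $D$ of $\det_s(I+Y)^\theta$ is border computed by a $\Sigma P_\lambda\Sigma$ circuit of precision $O(s)$ with $(s+1)^2$ oracle gates.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:normal}. The integers $1,\dots,s$ and $a_{i,j}$ are at most $|\lambda|$, so they are nonzero in $\F$. By \eqref{eq:logdet} and \eqref{eq:normal}, modulo $\mm^{s+1}$ we have
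\begin{equation}\label{eq:log}
\log P_\lambda(Z(Y,c))=\sum_{i=1}^b\sum_{l=1}^s\frac{(-1)^{l-1}}{l}\,\omega_{i,l}(c)\tr(G_i^l),
\qquad\omega_{i,l}(c)=e_i+\sum_{j=1}^sa_{i,j}c_{i,j}^l.
\end{equation}
By \eqref{eq:factor}, replacing every $\omega_{i,l}(c)$ by $\theta$ would turn this sum into $\theta\log\det(I+Y)$.

Let $c^0$ be the point with $c^0_{i,j}=j$. At $c^0$, the Jacobian of $c\mapsto(\omega_{i,l}(c))_{i,l}$ is block diagonal, with blocks $(l\,a_{i,j}\,j^{l-1})_{l,j\in[s]}$. Each block is a Vandermonde matrix on distinct nodes, with rows and columns scaled by nonzero elements, so it is invertible. Hensel's lemma gives polynomials $c_{i,j}(z)\in\F[z]$ of degree at most $s$ with $c(0)=c^0$ and
\[
\omega_{i,l}(c(z))\equiv(1-z)\,\omega_{i,l}(c^0)+z\theta\pmod{z^{s+1}}\qquad\text{for all }i,l.
\]

Put $\Phi(z,Y)=P_\lambda(Z(Y,c(z)))$. Exponentiating \eqref{eq:log}, we find that modulo $z^{s+1}$ and $\mm^{s+1}$,
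\[
\Phi(z,Y)\equiv\exp\bigl((1-z)\log\Phi(0,Y)+z\theta\log\det(I+Y)\bigr).
\]
Let $H(z,Y)$ be the component of degree $D$ in $Y$ of the right side, computed over $\F[z]$. The argument of $\exp$ lies in $\mm$ and is affine in $z$. Hence $\deg_zH\le D\le s$, and $H$ is determined by its residue modulo $z^{s+1}$. The polynomial we want is $H(1,Y)$, and we have shown that
\[
H(1,Y)=\sum_{j=0}^s[z^ju^D]\,\Phi(z,uY).
\]
Applying Lemma~\ref{lem:interp} with $s+1$ nodes to both $z$ and $u$ gives
\[
\sum_{i=0}^s\sum_{i'=0}^s\Bigl(\sum_{j=0}^s\eps^{-j-D}\gamma_{j,i}\gamma_{D,i'}\Bigr)\,\Phi(\eps\xi_i,\eps\xi_{i'}Y)=H(1,Y)+O(\eps).
\]
Each value of $\Phi$ here is one call to $P_\lambda$, on affine forms whose coefficients have degree at most $s+1$ in $\eps$. The circuit thus has precision $2s$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $f\in\Idet$ be nonzero of degree $d$, and assume $\ch\F=0$ or $\ch\F>d$. Let $s\ge1$ satisfy $8s^2\le r$.
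\begin{enumerate}
\item A $\Sigma f\Sigma$ circuit with $(s+1)^2$ oracle gates and size $O(r^2nm)$ border computes $\det_s(Y)$.
\item If $\F$ is infinite, a $\Sigma f\Sigma$ circuit of size $\poly(n,m,d)$ computes $\det_s(Y)$ exactly.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\lambda$ from Proposition~\ref{prop:degen}, so that $|\lambda|\le d$. The component of degree $s$ of $\det(I+Y)$ is $\det Y$. Apply Proposition~\ref{prop:three} with $\theta=1$ and $D=s$, and then Lemma~\ref{lem:replace}. The size in (1) is $O(s^4nm)\le O(r^2nm)$.
\end{proof}

\section{Hardness of Pfaffian and Symmetric Ideals}\label{sec:pf}

The arguments of Section~\ref{sec:det} rest on Gaussian elimination, which has versions for symmetric and alternating matrices. (An alternating matrix is skew-symmetric with zero diagonal.) Let $K_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $K_k$ be the direct sum of $k$ copies of $K_1$, so that $\Pf K_k=1$. For an alternating matrix $Z$, put
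\[
\rho'_k(Z)=\frac{\Pf Z_{[2k]}}{\Pf Z_{[2k-2]}},\qquad
P'_\lambda(Z)=\prod_{k=1}^r\rho'_k(Z)^{\lambda_k}.
\]

\subsection{Computing a Product of Pivots Under Congruence}

\begin{proposition}\label{prop:degen2}
Proposition~\ref{prop:degen} and Lemma~\ref{lem:replace} hold for nonzero $f\in\Isym$, with $Z$, $M$ and all oracle inputs symmetric. They hold for nonzero $f\in\Ipf$, with these matrices alternating, $Z$ of order $2r$, and $P'_\lambda$ in place of $P_\lambda$. In the size bounds, $nm$ becomes $n^2$.
\end{proposition}

\begin{proof}
Let $W$ be the span of the polynomials $f(AXA^\top)$ with $A$ invertible. Give $x_{i,j}$ multidegree $e_i+e_j$. Diagonal matrices $A$ show that $W$ is graded. Permutation matrices let us choose a nonincreasing multidegree $\nu$ of largest norm in $W$. Fix $A$ such that the component $h$ of $f(AXA^\top)$ in multidegree $\nu$ is nonzero.

For $i<j$, add $z$ times row $i$ to row $j$, and then $z$ times column $i$ to column $j$. After this substitution, the coefficient of $z^k$ in $h$ lies in $W$ and has multidegree $\nu+k(e_i-e_j)$. For $k\ge1$ this vector is longer than $\nu$, so the coefficient vanishes. Thus $h(LXL^\top)=h(X)$ for every lower unitriangular $L$.

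Over $\F(X)$, there is such an $L$ with $X=L\diag(\rho_1,\dots,\rho_n)L^\top$ in the symmetric case, and with $X=L(\rho'_1K_1\oplus\dots\oplus\rho'_nK_1)L^\top$ in the alternating case. Distinct monomials in the $x_{k,k}$ have distinct multidegrees, and so do distinct monomials in the $x_{2k-1,2k}$. Hence, in the two cases,
\[
h=\kappa\prod_{k=1}^n\rho_k^{\alpha_k}\ \text{ with }\nu=2\alpha,
\qquad\text{or}\qquad
h=\kappa\prod_{k=1}^n(\rho'_k)^{\alpha_k}\ \text{ with }\nu=(\alpha_1,\alpha_1,\dots,\alpha_n,\alpha_n).
\]
In both cases $\kappa\ne0$, the sequence $\alpha$ is nonincreasing, and $\sum_k\alpha_k\le d$. As $h$ vanishes at $I_{r-1}\oplus0$, respectively $K_{r-1}\oplus0$, we have $\alpha_r\ge1$.

Put $\lambda=(\alpha_1,\dots,\alpha_r)$, $N=\|\nu\|^2\le4d^2$ and $D_1=\diag(\delta^{-\nu_i})$. As before, $\delta^Nf(AD_1XD_1A^\top)$ is a polynomial in $\delta$ of degree at most $N$ with constant term $h$. Substitute $X=Z\oplus I_{n-r}$, respectively $X=Z\oplus K_{n-r}$. This gives the analogue of Proposition~\ref{prop:degen}, which is the only fact about $f$ used in the proof of Lemma~\ref{lem:replace}.
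\end{proof}

\subsection{Recovering the Pfaffian and the Symmetric Determinant}

\begin{theorem}\label{thm:pf}
Theorems~\ref{thm:four} and~\ref{thm:three} hold, with $m=n$ and the same assumptions on the field, in each of the following settings.
\begin{enumerate}
\item The ideal is $\Isym$, and $Y$ is a generic symmetric matrix.
\item The ideal is $\Ipf$, and $Y$ is a generic alternating matrix. The target in Theorem~\ref{thm:four} is $\Pf(Y)^q$ with $Y$ of order $2r$. The target in Theorem~\ref{thm:three} is $\Pf(Y)$ with $Y$ of even order $s$, where $8s^2\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:degen2}, it suffices to give the circuits with $P_\lambda$-oracle gates on symmetric inputs, or with $P'_\lambda$-oracle gates on alternating inputs.

\medskip\noindent\emph{Symmetric matrices.}
When $Y$ is symmetric, every oracle input in the proof of Theorem~\ref{thm:four} is symmetric. So is the matrix in the first case of Lemma~\ref{lem:normal}.

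In the remaining case of that lemma, substitute $c=c(z)$ as in Proposition~\ref{prop:three}. Since $c_{i,j}(0)=j$, equation \eqref{eq:weights} shows that each $w_t$ is zero or has constant term $1$. The characteristic is not $2$, because $d\ge r\ge8$. So there are $\eta_t\in\F[z]$ of degree at most $s$ with $\eta_t^2\equiv w_t\pmod{z^{s+1}}$. Replace the block on $J_i$ by the symmetric matrix
\[
I+\bigl(\eta_t\,y_{\pi(t),\pi(t')}\,\eta_{t'}\bigr)_{t,t'\in J_i}.
\]
By $\det(I+AA')=\det(I+A'A)$, its leading minors are those of the original block with $\eta_t^2$ in place of $w_t$. Thus $\Phi(z,Y)$ is unchanged modulo $z^{s+1}$, which is all that the proof of Proposition~\ref{prop:three} uses. The precision is now $2s+1$.

\medskip\noindent\emph{Alternating matrices, depth four.}
Define
\[
U(Z)=\prod_{k=1}^rP'_\lambda\bigl(K_{r-k}\oplus Z_{[2k]}\bigr),\qquad
V(Z)=\prod_{k=1}^rP'_\lambda\bigl(K_{r-k}\oplus Z_{[2k-2]}\oplus K_1\bigr).
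\]
The quotient of the $k$th factors is $\rho'_k(Z)^{\lambda_r}$, so $U/V=\Pf(Z)^{\lambda_r}$. The polynomial $\Pf(K_r+Y)$ has constant term $1$, and its top component, of degree $r$, is $\Pf Y$. The proof of Theorem~\ref{thm:four} now applies with $K_r+Y$ in place of $I+Y$.

\medskip\noindent\emph{Alternating matrices, depth three.}
For an $r\times r$ matrix $Z$, let $\widehat Z$ be the alternating matrix with $\widehat Z_{2i-1,2j}=Z_{i,j}=-\widehat Z_{2j,2i-1}$ and all other entries zero. Then $\Pf\widehat Z_{[2k]}=\pm\det Z_{[k]}$, as in \cite[Lemma 4.3]{AF22}, and taking $Z=I$ shows that the sign is positive. Hence $P'_\lambda(\widehat Z)=P_\lambda(Z)$, so Proposition~\ref{prop:three} holds with $P'_\lambda$-oracle gates.

Apply it with $\theta=1/2$ and $D=s/2$, and substitute $K_{s/2}^{-1}Y$ for its generic matrix. By the uniqueness of square roots with constant term $1$,
\[
\det\bigl(I+K_{s/2}^{-1}Y\bigr)^{1/2}=\Pf(K_{s/2}+Y).
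\]
The component of degree $s/2$ on the right is $\Pf Y$.
\end{proof}

\section{A Lower Bound for One Oracle Gate}

In this section $\ch\F=0$, $s\ge2$, and $Y$ is a generic $s\times s$ matrix. We show that one call to the square of a minor can approximate $\det_s$ only by way of a logarithm of a determinant. We then separate $\det_s$ from such logarithms by a rank measure. The measure combines the Hessian, used for determinantal lower bounds by Mignon and Ressayre \cite{MR04}, with the block Hankel matrices of linear systems theory \cite{HK66}.

Let $\K\supseteq\F$ be a field, and let $g\in\K[[Y]]$ have homogeneous components $g_0,g_1,\dots$. Let $H_j(g)$ be the $s^2\times s^2$ Hessian of the polynomial $g_{j+2}$, evaluated at $Y=I_s$. Define the block matrix
\[
\mathcal H(g)=\bigl(H_{a+b}(g)\bigr)_{0\le a,b\le s-2}.
\]
Each entry of $\mathcal H(g)$ is a fixed integer linear combination of finitely many coefficients of $g$.

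\begin{lemma}\label{lem:rank-det}
The matrix $\mathcal H(\det_s)$ has rank $s^2(s-1)$.
\end{lemma}

\begin{proof}
Only the $s-1$ blocks with $a+b=s-2$ are nonzero. Each is the Hessian of $\det_s$ at $I_s$, which is the bilinear form $(E,E')\mapsto\tr(E)\tr(E')-\tr(EE')$. A matrix $E$ in its kernel satisfies $E=\tr(E)I_s$. Taking traces gives $(s-1)\tr E=0$, so $E=0$.
\end{proof}

\begin{lemma}\label{lem:rank-log}
If $L(Y)$ is an $r\times r$ matrix of homogeneous linear forms over $\K$, then $\mathcal H(\log\det(I+L))$ has rank at most $2r^2$.
\end{lemma}

\begin{proof}
The component of degree $j+2$ is $(-1)^{j+1}\tr(L^{j+2})/(j+2)$. Put $A=-L(I_s)$. Differentiating twice shows that $H_j$ is the bilinear form
\[
(E,E')\longmapsto-\tr\bigl(S_j(L(E))\,L(E')\bigr),\qquad\text{where }S_j(R)=\sum_{a+b=j}A^aRA^b.
\]
On the $2r^2$-dimensional space of pairs of $r\times r$ matrices, define the linear map
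\[
T(R,R')=(AR+R'A,\ R'A).
\]
Since $S_{j+1}(R)=AS_j(R)+RA^{j+1}$, induction gives $T^j(R,R)=(S_j(R),RA^j)$. Therefore $H_j=CT^jB$, where $B$ sends $E$ to $(L(E),L(E))$, and $C$ sends $(R,R')$ to the functional $E'\mapsto-\tr(RL(E'))$. The $(a,b)$ block of $\mathcal H$ is $(CT^a)(T^bB)$, so $\mathcal H$ factors through a space of dimension $2r^2$.
\end{proof}

In the next theorem the top gate may add any affine form to the oracle's answer. This includes the circuits of \cite[Theorem 3.8]{AF22}, whose top gate adds a constant.

\begin{theorem}\label{thm:lb}
Let $f=\Delta_r(X)^2\in\Idet$ and $\K=\F((\eps))$. Suppose that
\[
\alpha f(M(Y))+\ell(Y)=\det\nolimits_s(Y)+O(\eps),
\]
where $\alpha\in\K$, and $\ell$ and the entries of $M$ are affine forms over $\K$. Then $s^2(s-1)\le2r^2+2$.
\end{theorem}

\begin{proof}
We may assume that $M$ is $r\times r$. Put $Q=\det M$. As $s\ge2$, we have $\alpha Q^2\ne0$. For nonzero $g\in\K[Y]$, let $v(g)$ be the least exponent of $\eps$ in $g$, and let $\ini(g)\in\F[Y]$ be the coefficient of $\eps^{v(g)}$. Put $v(0)=\infty$. The map $\ini$ is multiplicative, so $\ini(\alpha Q^2)$ is a scalar times a square.

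If $v(\ell)\ge0$, then $\ini(\alpha Q^2)$ differs from $\det_s$ by an affine form. Comparing top-degree components shows that $\det_s$ is a scalar times a square. This is impossible, since $\det_s$ has degree one in $y_{1,1}$.

Hence $v(\ell)<0$ and $\ini(\alpha Q^2)=-\ini(\ell)$. A square of degree at most one is constant. So, writing $\ell=\ell(0)+\ell_1$, we have $v(\ell(0))<0$ and $v(\ell_1)>v(\ell(0))$.

The scalar $\alpha Q(0)^2=-\ell(0)+O(\eps)$ is therefore nonzero, and its inverse $\delta$ lies in $\eps\F[[\eps]]$. The linear form $\ell'=-\delta\ell_1$ also has coefficients in $\eps\F[[\eps]]$. The matrix $M(0)$ is invertible, and we put $L=M(0)^{-1}M(Y)-I$. Multiplying the hypothesis by $\delta$ gives
\[
\det(I+L)^2=1+\ell'+\delta\bigl(\det\nolimits_s+O(\eps)\bigr)=(1+\ell')(1+\delta w),
\]
where $w\in\F[[\eps]][[Y]]$ has no constant term and is congruent to $\det_s$ modulo $\eps$. Taking logarithms in $\K[[Y]]$,
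\[
g:=\delta^{-1}\bigl(2\log\det(I+L)-\log(1+\ell')\bigr)=w-\tfrac12\delta w^2+\tfrac13\delta^2w^3-\cdots.
\]
Thus $g$ has coefficients in $\F[[\eps]]$ and is congruent to $\det_s$ modulo $\eps$.

Reduction modulo $\eps$ cannot increase rank, so $\rank\mathcal H(g)\ge s^2(s-1)$ by Lemma~\ref{lem:rank-det}. On the other hand, Lemma~\ref{lem:rank-log}, applied to $L$ and to the $1\times1$ matrix $(\ell')$, gives $\rank\mathcal H(g)\le2r^2+2$.
\end{proof}

\end{document}
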